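# Directed Search on Matching Platforms: Optimal Welfare Guarantees with Common and Asymmetric Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching platform can decide who meets whom, but its users decide whom to accept. Immorlica, Lucier, Manshadi and Wei showed that suitable meeting rates secure one quarter of first-best welfare, provided that both partners value every match equally. We determine the optimal guarantee, with and without that assumption. If the partners' values differ by a factor of at most $\kappa$, some design has an equilibrium with at least $1/(1+\kappa)$ of first-best welfare, and no larger fraction can be guaranteed. For common values, this raises one quarter to the optimal one half. The design takes polynomial time to compute for finitely supported distributions. It makes the agents' own reservation utilities into an upper bound on the first best. We also show that approximating the best design within any factor below $\kappa$ is NP-hard, so unrestricted asymmetry admits no constant-factor approximation unless P = NP.

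## 1. Introduction

Dating services, labor platforms and adoption exchanges arrange introductions that either party may decline. An introduction therefore affects welfare twice. It may produce a match, and it changes how selective the participants are at their other meetings. An agent with excellent prospects may reject matches that a planner would like to see. An agent with poor prospects may accept mediocre matches and use up scarce partners.

Immorlica et al. (2023) formalized this as the *optimal directed search* problem. The platform chooses the rates at which types meet, and agents respond with equilibrium acceptance thresholds. They gave an efficient design that earns one quarter of first-best welfare, and they proved that approximating the optimal design beyond a small constant factor is NP-hard. Their analysis leaves two questions. What fraction of the first best can be guaranteed? And what is possible when the partners value a match differently, as they typically do?

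Our approach has a parallel in the study of adoption from foster care by Dierks et al. (2021). They summarize an equilibrium by one reservation utility per type. Their comparison of two search technologies rests on the following observation: if a pair is willing to match under the first but not under the second, one of its members has a higher reservation utility under the second. We use a similar relationship between forgone matches and reservation utilities as a design target. We choose meeting rates so that *every* pair has a member whose reservation utility is at least what the pair can jointly offer. Such rates can be found by treating pairs in decreasing order of value, much as their caseworker treats candidate families.

We state the model in Section 3 and construct the required equilibrium in Section 4. Section 5 contains our main result: when values differ by a factor of at most $\kappa$, the optimal guarantee is exactly $1/(1+\kappa)$. In Section 6.1, we show that the factor $1+\kappa$ is within an additive one of what any efficient algorithm can achieve against the best design, unless P = NP. In Section 6.2, we extend the welfare guarantee to types that differ in patience.

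## 2. Related Literature

Two-sided search with nontransferable utility and exogenous meetings has been studied by Burdett and Coles (1997), Adachi (2003), Smith (2006), and Lauermann and Nöldeke (2014). Dierks et al. (2021) allow asymmetric values and several investigations per period, and they show that threshold equilibria form a lattice. They compare two fixed technologies and do not optimize meeting rates. Halaburda et al. (2018) and Kanoria and Saban (2021) show that restricting search can help a platform's users.

The closest work is Immorlica et al. (2023), whose guarantee is the best that we know of. We take from them the model, its description by flows, and the use of one index per pair. They decompose a first-best solution into stars, which costs a factor of two, and then make each star incentive compatible, which costs another. Our construction treats all pairs together and loses only one such factor. It also allows asymmetric values.

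Guarantees for centralized dynamic matching appear in Collina et al. (2020), Arnosti and Simon (2025), and Arnosti et al. (2026). There the planner dictates matches, and the loss comes from uncertainty about the future. Here the loss comes from incentives.

Several of our tools are classical. The index is the reservation value of sequential search (McCall 1970, Weitzman 1979). Our welfare bound follows the standard dual analysis of greedy matching, and Kleinberg et al. (2016) use a descending clock to coordinate search. Our tight example extends the familiar factor-two example for prophet inequalities. The gadget in our hardness proof is a partition system of the kind used by Feige (1998).

## 3. Preliminaries

### 3.1 Model

There are finite sets $M$ and $W$ of types on the two sides, and $\Theta=M\cup W$. The platform may introduce the pairs in $E\subseteq M\times W$. We write a pair as $e=\{\theta,\theta'\}$. A continuum of agents of type $\theta$ arrives at rate $\alpha_\theta>0$. Each unmatched agent leaves with utility zero at rate $\delta>0$.

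When agents of pair $e$ meet, their values $(u_\theta,u_{\theta'})$ are drawn afresh from a distribution on $\mathbb R_+^2$ with finite means. We write $\mathbb E_e$ for expectation under this distribution. Each agent observes their own value and accepts or declines. If both accept, they leave with these values.

An instance is **$\kappa$-aligned**, for $\kappa\ge1$, if in every pair each value is almost surely at most $\kappa$ times the other. The model of Immorlica et al. (2023) is the case $\kappa=1$ of *common values*.

A **design** specifies the rate $\lambda_{\theta e}\ge0$ at which an agent of type $\theta$ has meetings of pair $e$, subject to $\sum_{e\ni\theta}\lambda_{\theta e}\le1$. A **match rule** $A_e(u_\theta,u_{\theta'})\in[0,1]$ gives the probability that a meeting ends in a match. Let $q_e=\mathbb E_e[A_e]$. A design and match rules are **stationary** if there are masses $\eta_\theta>0$ of unmatched agents and meeting flows $\gamma_e$ with

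$$
\gamma_e=\eta_\theta\lambda_{\theta e}\quad(\theta\in e),
\qquad
\alpha_\theta=\delta\eta_\theta+\sum_{e\ni\theta}\gamma_e q_e .
$$

The **income** of type $\theta$ is $\sum_{e\ni\theta}\gamma_e\mathbb E_e[u_\theta A_e]$, and **welfare** is the sum of all incomes. The **first best**, FB, is the supremum of welfare over all stationary designs and match rules, regardless of incentives.

### 3.2 Utilities

It is convenient to work with flows in place of individual rates.

**Proposition 1.** *Flows $\gamma\ge0$ and match rules $A$ arise from a stationary design if and only if*

$$
\sum_{e\ni\theta}\gamma_e(\delta+q_e)\le\alpha_\theta\qquad\text{for all }\theta. \tag{1}
$$

*In that case, the expected utility of an unmatched agent of type $\theta$ is*

$$
U_\theta=\frac1{\alpha_\theta}\sum_{e\ni\theta}\gamma_e\,\mathbb E_e[u_\theta A_e]. \tag{2}
$$

Appendix A.1 contains the proof. Inequality (1) says that a meeting uses $\delta+q_e$ units of each partner's capacity.

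For a nonnegative random variable $X$ with finite mean, let $r(X)$ be the unique $r\ge0$ with $\delta r=\mathbb E[(X-r)^+]$. Every $[0,1]$-valued random variable $A$ satisfies $\mathbb E[(X-r)A]\le\mathbb E[(X-r)^+]$, and so

$$
\mathbb E[XA]\le r(X)\,(\delta+\mathbb E[A]). \tag{3}
$$

Thus $r(X)$ bounds the value obtainable per unit of capacity. For $e=\{\theta,\theta'\}$, we define the **index**

$$
\rho_e=r(\underline u),\qquad\text{where }\underline u=\min\{u_\theta,u_{\theta'}\}.
$$

## 4. Equilibria

We first describe agents' behavior and then construct the equilibrium on which our guarantee rests.

### 4.1 Threshold Strategies

**Definition 1.** Type $\theta$ plays a *threshold strategy* with threshold $\tau_\theta\ge0$ if it accepts values above $\tau_\theta$ and declines values below it. At equality, it accepts with a probability $s_{\theta e}$ that may depend on the pair. An *equilibrium* is a stationary design together with threshold strategies such that $\tau_\theta=U_\theta$ for every $\theta$.

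**Proposition 2.** *Fix an agent's meeting rates and the strategies of the other side. Exactly one threshold equals the expected utility that it yields. Every threshold strategy with this threshold is a best response among stationary strategies.*

Appendix A.2 contains the proof. As in Dierks et al. (2021), agents follow their thresholds even when the partner would decline. This excludes equilibria in which everyone declines only because everyone else does. By (2), welfare in an equilibrium is $\sum_\theta\alpha_\theta\tau_\theta$.

The next lemma shows that both members benefit from a pair as long as neither threshold exceeds its index.

**Lemma 1.** *Suppose that both members of $e$ play threshold strategies with thresholds at most $\rho_e$. Then $\mathbb E_e[(u_\theta-\tau_\theta)A_e]\ge\delta\rho_e$ for each $\theta\in e$.*

Appendix A.3 contains the proof.

### 4.2 Existence of Covering Equilibria

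**Definition 2.** An equilibrium is *covering* if $\max_{\theta\in e}\tau_\theta\ge\rho_e$ for every $e\in E$.

We construct a covering equilibrium by lowering a common level from the largest index to zero. A type is *open* until its strategy is fixed, and *closed* afterwards. The difficulty is that when we close a type, we do not yet know how selective its partner will be. We therefore fix the income that the closed type is to receive and determine the flow later.

Each open type $\theta$ has a list $K_\theta$ of pairs, initially empty. A pair $e=\{\chi,\theta\}\in K_\theta$ records that $\chi$ is closed with threshold $\rho_e>0$, accepts ties, and has been promised income $b_e\ge0$ from this pair.

Suppose that $\theta$ adopts a threshold $t$ no larger than any index on its list, and tie probabilities $s$. Let $A_e(t,s)$ be the resulting match rule. Keeping the promise requires the flow $b_e/\mathbb E_e[u_\chi A_e(t,s)]$, whose denominator is positive by Lemma 1. We define the **slack**

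$$
S_\theta(t,s)=\alpha_\theta t-\sum_{e=\{\chi,\theta\}\in K_\theta}
b_e\,\frac{\mathbb E_e[u_\theta A_e(t,s)]}{\mathbb E_e[u_\chi A_e(t,s)]}.
$$

This is the additional income that $\theta$ needs for $t$ to be its equilibrium threshold. We write $S_\theta(t)$ for the slack when all ties are accepted.

**Algorithm 1.** Order the pairs of positive index as $e_1,\dots,e_L$ so that the numbers $t_k=\rho_{e_k}$ are nonincreasing. Set $t_{L+1}=0$ and $t_0=t_1$. In rounds $k=1,\dots,L+1$, do the following.

1. For each open $\theta$ with $S_\theta(t_k)<0$, find $t\in[t_k,t_{k-1}]$ and $s$ with $S_\theta(t,s)=0$. Close $\theta$ with this strategy.
2. If $k\le L$ and both members of $e=e_k$ are open, let $v_\theta=\mathbb E_e[u_\theta\mathbf 1\{\underline u\ge t_k\}]$ for each member. Name the members $\chi$ and $\theta$ so that $S_\chi(t_k)/v_\chi\le S_\theta(t_k)/v_\theta$. Close $\chi$ with threshold $t_k$, accepting ties. Set $b_e=S_\chi(t_k)$ and add $e$ to $K_\theta$.

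Close all remaining types with threshold zero, accepting ties. Give each listed pair the flow $\gamma_e=b_e/\mathbb E_e[u_\chi A_e]$ under the final strategies. Give all other pairs flow zero.

**Proposition 3.** *In every instance, Algorithm 1 produces a covering equilibrium, and the pairs with positive flow form a forest. For rational data and explicitly listed finite supports, it runs in polynomial time.*

Appendix A.4 contains the proof. The algorithm never checks the capacity constraint (1). That constraint holds because, by Lemma 1, every pair in use yields each member at least its threshold per unit of capacity.

With common values, the slack is simply $\alpha_\theta t-\sum_{e\in K_\theta}b_e$. The algorithm then gives each pair, in decreasing order of index, as much income as possible without raising either member's utility above that index.

## 5. Comparison of Equilibrium and First-Best Welfare

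We now show that covering equilibria attain the best possible worst-case guarantee. The first step holds without any alignment assumption.

**Lemma 2.** *Let $\tau$ be the thresholds of a covering equilibrium. All flows $\gamma'$ and match rules $A'$ that satisfy (1) also satisfy*

$$
\sum_e\gamma'_e\,\mathbb E_e[\underline u\,A'_e]\le\sum_\theta\alpha_\theta\tau_\theta .
$$

Appendix A.5 contains the proof. The thresholds act as prices for capacity. They are high enough to pay for the smaller value in any plan, and their total is the equilibrium's own welfare.

**Theorem 1.** *Let $\kappa\ge1$.*

1. *In every $\kappa$-aligned instance, the equilibrium produced by Algorithm 1 has welfare at least $\mathrm{FB}/(1+\kappa)$.*
2. *For every $\zeta>0$, there is a $\kappa$-aligned instance, with three types and atomless marginal distributions, in which every equilibrium of every design has welfare at most $\left(\frac1{1+\kappa}+\zeta\right)\mathrm{FB}$.*

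Appendix A.6 contains the proof. The example in part 2 combines two losses. Agents accept frequent ordinary draws that crowd out rare draws of much greater value to their partners. In addition, a type that is well served by one pair declines all matches from the other.

For common values with continuous distributions, Immorlica et al. (2023) prove that feasible meeting rates induce a unique equilibrium. In their model, Theorem 1 therefore gives the exact ratio $1/2$ with no question of equilibrium selection. For $\kappa>1$, or with atoms, part 1 concerns the equilibrium that the algorithm outputs, and we make no claim of uniqueness.

## 6. Effects of Model Parameters

### 6.1 Misalignment

The first best could be too demanding a benchmark when $\kappa$ is large. One might hope for a constant-factor approximation to OPT, the supremum of welfare over all designs and their equilibria. The next result rules this out.

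**Theorem 2.** *For every fixed rational $\kappa>1$, it is NP-hard to approximate OPT in $\kappa$-aligned instances within any constant factor smaller than $\kappa$. This holds even if all pairs share the same two-point distribution.*

Appendix A.7 contains the proof. In the construction, a type becomes selective enough to decline poor matches only if it receives almost all the capacity of a prescribed set of partners. Choosing which types to make selective is then a set packing problem.

Since $\mathrm{OPT}\le\mathrm{FB}$, the best polynomial-time approximation factor lies between $\kappa$ and $\kappa+1$ unless P = NP.

### 6.2 Patience

The two sides of a market often wait for different lengths of time. This does not affect the welfare guarantee.

**Proposition 4.** *Suppose that type $\theta$ leaves at its own rate $\delta_\theta>0$ and can attend meetings at total rate at most $k_\theta>0$. Every $\kappa$-aligned instance with atomless marginals has an equilibrium with welfare at least $\mathrm{FB}/(1+\kappa)$.*

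Appendix A.8 contains the proof. A pair no longer has a single index, so we replace Algorithm 1 by a fixed-point argument. This establishes existence but gives no running-time bound.

## 7. Conclusion

A platform that controls only introductions can guarantee exactly $1/(1+\kappa)$ of first-best welfare, and exactly one half with common values. The guarantee comes from arranging that every pair has a member whose reservation utility reaches the pair's index. Some control on the asymmetry of values is necessary, both for approaching the first best and for computing a good design.

Three questions remain. We do not determine the exact approximability of OPT: the gap is between $\kappa$ and $\kappa+1$, and for common values it is between the hardness constant of Immorlica et al. (2023) and 2. We do not know whether the guarantee can be secured in every equilibrium when values are asymmetric. An efficient version of Proposition 4 is also open.

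## e-Companion

## A. Remaining Proofs

### A.1 Proof of Proposition 1

Stationarity requires

$$
\eta_\theta=\frac{\alpha_\theta-\sum_{e\ni\theta}\gamma_eq_e}{\delta}.
$$

The constraint on meeting rates is $\sum_{e\ni\theta}\gamma_e\le\eta_\theta$, which is then exactly (1).

Conversely, suppose that (1) holds and define $\eta_\theta$ by this formula. If $\theta$ has a positive flow, then $\eta_\theta\ge\sum_{e\ni\theta}\gamma_e>0$. Otherwise $\eta_\theta=\alpha_\theta/\delta>0$. The rates $\lambda_{\theta e}=\gamma_e/\eta_\theta$ give a stationary design.

An unmatched agent leaves at rate $\delta$ and matches through pair $e$ at rate $\lambda_{\theta e}q_e$. Hence

$$
U_\theta=\frac{\sum_{e\ni\theta}\lambda_{\theta e}\mathbb E_e[u_\theta A_e]}{\delta+\sum_{e\ni\theta}\lambda_{\theta e}q_e}. \tag{4}
$$

Multiplying numerator and denominator by $\eta_\theta$ gives (2). ∎

### A.2 Proof of Proposition 2

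Let $a_e$ be the partner's acceptance probability as a function of the draw, and set

$$
\Phi(x)=\sum_{e\ni\theta}\lambda_{\theta e}\mathbb E_e[(u_\theta-x)^+a_e].
$$

This function is continuous, nonnegative and nonincreasing, so $\delta V=\Phi(V)$ has a unique solution $V\ge0$.

By (4), the utility $U$ of any stationary strategy is the unique solution of

$$
\delta U=\sum_{e\ni\theta}\lambda_{\theta e}\mathbb E_e[(u_\theta-U)A_e].
$$

The right side is at most $\Phi(U)$, so $U\le V$. For a threshold strategy with threshold $\tau$, the right side evaluated at $\tau$ equals $\Phi(\tau)$. Its utility therefore equals $\tau$ if and only if $\tau=V$, in which case it is optimal. ∎

### A.3 Proof of Lemma 1

A threshold strategy never accepts a value below its threshold, so $(u_\theta-\tau_\theta)A_e\ge0$ for every draw. If $\underline u>\rho_e$, then both members accept, and $u_\theta-\tau_\theta\ge\underline u-\rho_e$. Hence

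$$
\mathbb E_e[(u_\theta-\tau_\theta)A_e]\ge\mathbb E_e[(\underline u-\rho_e)^+]=\delta\rho_e. \qquad ∎
$$

### A.4 Proof of Proposition 3

**The algorithm is well defined.** We show by induction that after round $k$, every open type $\theta$ satisfies $S_\theta(t_k)\ge0$ and $\rho_e\ge t_k$ for all $e\in K_\theta$. This holds for $k=0$ because the lists are empty.

In Step 1 of round $k$, we have $S_\theta(t_k)<0\le S_\theta(t_{k-1})$. On $[t_k,t_{k-1}]$, the denominators in the slack are at least $\delta\rho_e>0$ by Lemma 1. By dominated convergence, $S_\theta(\cdot)$ is left-continuous, and its right limit at $t$ is $S_\theta(t,0)$, the slack when all ties are declined. Let

$$
t^*=\sup\{t\in[t_k,t_{k-1}]:S_\theta(t)<0\}.
$$

Then $S_\theta(t^*)\le0$. If equality holds, we have the required zero. Otherwise $t^*<t_{k-1}$, and taking the right limit gives $S_\theta(t^*,0)\ge0$. The slack is continuous in the tie probabilities, so it vanishes for some $s$.

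In Step 2, both slacks are nonnegative, and $v_\chi,v_\theta>0$ by Lemma 1. Thus $b_e\ge0$. Adding $e$ to $K_\theta$ lowers $S_\theta(t_k)$ by $S_\chi(t_k)v_\theta/v_\chi$, which is at most $S_\theta(t_k)$ by the choice of $\chi$. This completes the induction.

A type that is still open after the last round has $S_\theta(0)\ge0$. By definition $S_\theta(0)\le0$, so its slack is zero.

**Incomes equal $\alpha_\theta\tau_\theta$.** A type's list does not change after the type is closed. A type closed in Step 1 or at the end has zero slack and receives all its income from its own list. A type $\chi$ closed in Step 2 receives $\alpha_\chi t_k-b_e$ from its list and $b_e$ from the pair $e_k$. In all cases, income equals $\alpha_\theta\tau_\theta$.

**Capacity.** A pair listed in round $k$ has one member with threshold $t_k=\rho_e$. Its other member is closed later, with threshold at most $t_k$. Lemma 1 therefore gives, for either member,

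$$
\mathbb E_e[u_\theta A_e]\ge\tau_\theta q_e+\delta\rho_e\ge\tau_\theta(\delta+q_e),
$$

and the left side is positive. Summing over the pairs of $\theta$ yields

$$
\alpha_\theta\tau_\theta\ge\tau_\theta\sum_{e\ni\theta}\gamma_e(\delta+q_e).
$$

If $\tau_\theta>0$, this is (1). If $\tau_\theta=0$, then $\theta$ has no income, so all its flows vanish and (1) again holds. By Proposition 1, the output is an equilibrium.

**Covering and support.** By the end of round $k$, some member of $e_k$ is closed, and every closed type has threshold at least $t_k$. Pairs of index zero are covered trivially. Direct each listed pair from $\chi$ to $\theta$. Every type has at most one outgoing pair, and it points to a type that is closed later. The listed pairs therefore form a forest.

**Running time.** With finite supports, each index solves a piecewise linear equation. The function $S_\theta(\cdot)$ is affine between consecutive support points, so $t^*$ can be found by scanning them. If tie-breaking is needed at $t^*$, change the tie probabilities from zero to one, one pair at a time, until the slack reaches or crosses zero. The last probability then solves a linear equation.

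Each promise $b_e$ is an affine function of earlier promises. Its coefficients are computed at the level $\rho_e$ with ties accepted, so they have polynomial encoding length. The promises thus solve a triangular linear system of polynomial size. They have polynomial encoding length, and so do all remaining quantities. ∎

### A.5 Proof of Lemma 2

By (3), the covering property and (1),

$$
\sum_e\gamma'_e\mathbb E_e[\underline uA'_e]
\le\sum_e\gamma'_e(\delta+q'_e)\rho_e
\le\sum_e\gamma'_e(\delta+q'_e)\sum_{\theta\in e}\tau_\theta
\le\sum_\theta\alpha_\theta\tau_\theta. \qquad ∎
$$

### A.6 Proof of Theorem 1

**Part 1.** Alignment gives $u_\theta+u_{\theta'}\le(1+\kappa)\underline u$. By Proposition 3 and Lemma 2, every stationary plan has welfare at most $(1+\kappa)\sum_\theta\alpha_\theta\tau_\theta$.

**Part 2.** Let $h=(1+\epsilon)^2$, with $\epsilon\in(0,1/2)$ small enough that $(\kappa+1)h<1/\epsilon$. Set $\delta=\epsilon^2$. There are types $1,2,3$ with arrival rates $\epsilon,1,1/\epsilon$, and the pairs are $\{1,2\}$ and $\{2,3\}$.

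Let $Z$ be uniform on $[1,1+\epsilon]$. Independently of $Z$, a draw is *favorable* with probability $\epsilon$ and *ordinary* otherwise. Define

$$
(X,X')=
\begin{cases}
(Z,\ \kappa Z)&\text{if favorable},\\
((1+\epsilon)Z,\ (1+\epsilon)Z)&\text{if ordinary}.
\end{cases}
$$

For pair $\{1,2\}$, let $(u_1,u_2)=(X,X')/\epsilon$. For pair $\{2,3\}$, let $(u_2,u_3)=(X,X')$. The instance is $\kappa$-aligned, with $1\le X\le h$ and $X\le X'\le\kappa h$.

A planner can match exactly the favorable draws and assign capacities $\gamma_e(\delta+q_e)$ of $\epsilon$ and $1-\epsilon$ to the two pairs. This satisfies (1) and shows that

$$
\mathrm{FB}\ge(1+\kappa)\frac{2-\epsilon}{1+\epsilon}.
$$

Now consider any equilibrium. By (1), the two pairs match at rates at most $\epsilon$ and $1$. Therefore $\tau_2\le(\kappa+1)h<1/\epsilon$ and $\tau_3\le\epsilon\kappa h<1$. In each pair, the higher-numbered type thus accepts every draw.

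If the lower-numbered type accepts favorable draws with positive probability, then it accepts almost all ordinary draws, which are better for it. In that case $\mathbb E[XA]\ge1/2$ and $\mathbb E[(X'-X)A]\le2\kappa\epsilon$. Otherwise $\mathbb E[(X'-X)A]=0$. With $g=1+4\kappa\epsilon$, both pairs satisfy

$$
\mathbb E[XA]\le\mathbb E[X'A]\le g\,\mathbb E[XA].
$$

Let $y$ and $y'$ be the incomes of types 1 and 2 from pair $\{1,2\}$, and let $z$ be the income of type 2 from pair $\{2,3\}$. Then $y\le h$ and $y\le y'\le gy$. Type 3 has income at most $gz$, and $\tau_2=y'+z$.

If $z>0$, then type 2 accepts some value of at most $h$, so $\tau_2\le h$. If $z=0$, then $\tau_2=y'\le gh$. Welfare is therefore at most

$$
y+\tau_2+gz\le(1+g)\tau_2\le(1+g)gh.
$$

As $\epsilon\to0$, this bound tends to 2, while the lower bound on FB tends to $2(1+\kappa)$. ∎

### A.7 Proof of Theorem 2

We use the following form of the hardness of Label Cover. It follows from the PCP theorem (Arora et al. 1998) and parallel repetition (Raz 1998), applied to the bounded-occurrence formulas of Feige (1998).

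> For every $\epsilon>0$, there are a constant $D$ and a finite alphabet $\Sigma$ for which the following is NP-hard. Given a bipartite graph of maximum degree at most $D$, with a relation $R_g\subseteq\Sigma^2$ on each edge $g\in G$, distinguish whether some labeling of the vertices satisfies all relations, or every labeling satisfies at most $\epsilon|G|$ of them.

We call these yes-instances and no-instances, and we discard isolated vertices. Fix a rational $\epsilon\in(0,1)$ with $(1-\epsilon)\kappa^2\ge1+\epsilon$.

**A packing problem.** For a vertex $x$, let $N(x)$ be its set of edges. Create a type $w=(x,f)\in W$ for every function $f:\Sigma\to N(x)$, with arrival rate $\alpha_w=|N(x)|^{1-|\Sigma|}$. We call this rate its weight. The total weight is $\Omega=2|G|$.

For $g\in N(x)$ and $\sigma\in\Sigma$, the block

$$
B(x,g,\sigma)=\{(x,f):f(\sigma)=g\}
$$

has weight one. For a fixed label $\sigma$, these blocks partition the types of $x$. Any two blocks of $x$ with different labels intersect.

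For every edge $g=xx'$ and $(\sigma,\sigma')\in R_g$, create a type $m\in M$ with the set

$$
B_m=B(x,g,\sigma)\cup B(x',g,\sigma'),
$$

which has weight two. In a yes-instance, a satisfying labeling selects sets $B_m$ that partition $W$. Conversely, any pairwise disjoint sets use at most one label at each vertex, and they correspond to distinct edges satisfied by those labels. In a no-instance, their total weight is therefore at most $\epsilon\Omega$.

**The market.** Let $\delta=\epsilon$ and $c=1+\epsilon$. Choose a rational $\xi\in(0,\epsilon]$ with $4\xi<\min_w\alpha_w$, and set

$$
\alpha_m=\frac{2(1-\xi)\kappa^2}{c}\ge2.
$$

The pairs are $\{m,w\}$ with $w\in B_m$. All have the $\kappa$-aligned distribution

$$
(u_m,u_w)=
\begin{cases}
(2\kappa,\ 2)&\text{with probability }\epsilon,\\
(c/\kappa,\ c)&\text{with probability }1-\epsilon.
\end{cases}
$$

The construction has polynomial size. Since $\mathbb E[(u_m-\kappa)^+]=\delta\kappa$, we have $r(u_m)=\kappa$. Since $\mathbb E[(u_w-c)^+]=\epsilon(1-\epsilon)<\delta c$, we have $r(u_w)<c$. By (1)–(3), every equilibrium has $\tau_w<c$, so the types in $W$ accept every draw.

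**Yes-instances.** For each selected $m$ and each $w\in B_m$, set $\gamma_{mw}=\alpha_w/(2\epsilon)$. Let all other flows be zero. If only the first draw leads to a match, then (1) holds, $U_w=1$, and each selected $m$ has

$$
U_m=\frac{2\kappa}{\alpha_m}=\frac{c}{(1-\xi)\kappa}\in\left(\frac c\kappa,\ \kappa\right].
$$

With these utilities as thresholds, exactly the first draw leads to a match. This is an equilibrium, so $\mathrm{OPT}\ge(1+\kappa)\Omega$.

**No-instances.** Take any equilibrium and let $\beta_{mw}=\gamma_{mw}(\delta+q_{mw})$. Call $m$ *selective* if $\tau_m\ge c/\kappa$. By (3), the income of $m$ is at most $\kappa\sum_w\beta_{mw}$. A selective type therefore satisfies

$$
\sum_{w\in B_m}\beta_{mw}\ge\frac{\alpha_m c}{\kappa^2}=2-2\xi .
$$

Since $\beta_{mw}\le\alpha_w$ and $B_m$ has weight two, it follows that $\beta_{mw}\ge\alpha_w-2\xi>\alpha_w/2$ for every $w\in B_m$. By (1), the sets of the selective types are pairwise disjoint. Their total income is thus at most $\kappa\epsilon\Omega$.

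Every other type in $M$ accepts both draws. Its income per unit of capacity is

$$
\frac{2\kappa\epsilon+(1-\epsilon)c/\kappa}{1+\epsilon}\le\frac1\kappa+2\kappa\epsilon .
$$

The total capacity used is at most $\Omega$, and the types in $W$ have total income at most $c\Omega$. Hence

$$
\mathrm{OPT}\le\left(1+\frac1\kappa+\epsilon+3\kappa\epsilon\right)\Omega .
$$

The ratio of the bounds in the two cases tends to $\kappa$ as $\epsilon\to0$. ∎

### A.8 Proof of Proposition 4

Let $d_\theta=\delta_\theta/k_\theta$. The proof of Proposition 1 shows that (2) is unchanged and that (1) becomes

$$
\sum_{e\ni\theta}\gamma_e(d_\theta+q_e)\le\alpha_\theta. \tag{5}
$$

For thresholds $\tau$, let $A_e(\tau)$ be the resulting match rule, and define

$$
H_{e\theta}(\tau)=\mathbb E_e[(u_\theta-\tau_\theta)A_e(\tau)]-d_\theta\tau_\theta,
\qquad
H_e(\tau)=\min_{\theta\in e}H_{e\theta}(\tau).
$$

Choose $\Gamma>\max_\theta\alpha_\theta/d_\theta$ and $T\ge\Gamma\max_\theta\sum_{e\ni\theta}\mathbb E_e[u_\theta]/\alpha_\theta$. On $[0,\Gamma]^E\times[0,T]^\Theta$, consider the map

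$$
\gamma_e\mapsto\min\{\Gamma,(\gamma_e+H_e(\tau))^+\},
\qquad
\tau_\theta\mapsto\frac1{\alpha_\theta}\sum_{e\ni\theta}\gamma_e\mathbb E_e[u_\theta A_e(\tau)].
$$

It maps this box into itself, and it is continuous because the marginals are atomless. Brouwer's theorem gives a fixed point $(\gamma,\tau)$. There, $\gamma_e>0$ implies $H_e\ge0$, and $\gamma_e<\Gamma$ implies $H_e\le0$.

Every pair with positive flow therefore satisfies $\mathbb E_e[u_\theta A_e]\ge\tau_\theta(d_\theta+q_e)$ for both members. Summing over the pairs of $\theta$ proves (5) whenever $\tau_\theta>0$.

Suppose that $\tau_\theta=0$ and that some pair $e=\{\theta,\theta'\}$ has positive flow. Type $\theta$ has no income and $u_\theta>0$ almost surely, so $q_e=0$. Then $H_{e\theta'}\ge0$ forces $\tau_{\theta'}=0$, which gives $q_e=1$, a contradiction. Thus (5) holds for all types, and the fixed point is an equilibrium.

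By (5), every flow is below $\Gamma$. Every pair $e$ therefore has a member $\theta$ with $H_{e\theta}\le0$. Let $t$ be the larger of the pair's two thresholds. The pointwise argument in Appendix A.3, with $t$ in place of $\rho_e$, gives

$$
\mathbb E_e[(\underline u-t)^+]\le\mathbb E_e[(u_\theta-\tau_\theta)A_e]\le d_\theta\tau_\theta .
$$

For any match rule $A'_e$, it follows that

$$
\mathbb E_e[\underline uA'_e]\le tq'_e+\mathbb E_e[(\underline u-t)^+]\le\sum_{\theta\in e}\tau_\theta(d_\theta+q'_e).
$$

Multiply by flows $\gamma'_e$ that satisfy (5) together with $A'$, and sum over all pairs. This gives the inequality of Lemma 2. Alignment then yields $\mathrm{FB}\le(1+\kappa)\sum_\theta\alpha_\theta\tau_\theta$. ∎
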